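\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\z}{\zeta}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\conj}[1]{\overline{#1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{\textbf{Linear approximation and Schauder bases in spaces of pseudocontinuable functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that, for every inner function $\vt$, the space $K^1_\vt$ and the space of disk algebra functions in $K^\infty_\vt$ have Schauder bases. This extends the theorems of Billard and Bochkarev to all closed backward shift invariant subspaces of $H^1$ and of the disk algebra. The proof rests on an explicit analogue of Abel summation which is contractive on $K^p_\vt$ for all $1\le p\le\infty$. We also obtain a linear and contractive form of Aleksandrov's density theorem, and we show that the bases can be taken from any backward shift invariant regularity class which is dense in $K^2_\vt$.
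\end{abstract}

\section{Introduction.}

Throughout, $\D$ is the open unit disc, $\T$ is the unit circle, and $m$ is Lebesgue measure on $\T$ of total mass one. The Hardy spaces $H^p$, $1\le p\le\infty$, are regarded as subspaces of $L^p=L^p(\T,m)$, with norm $\|\cdot\|_p$ and pairing $\langle f,h\rangle=\int f\conj h\,dm$. Background can be found in \cite{garnett}. We write $H^p_0$ for the functions in $H^p$ which vanish at the origin, $\A$ for the disk algebra, and $P_z(\z)=(1-|z|^2)/|\z-z|^2$ for the Poisson kernel. A nonconstant inner function $\vt$ determines the spaces of pseudocontinuable functions
\[
K^p_\vt=H^p\cap\vt\conj{H^p_0}.
\]
Thus $f\in H^p$ lies in $K^p_\vt$ exactly when $\widetilde f:=\vt\conj f$ lies in $H^p_0$. For a linear manifold $X\subset H^\infty$ we put $\vt^*(X)=X\cap K^\infty_\vt$. The nontrivial closed subspaces invariant under the backward shift $f\mapsto(f-f(0))/z$ are the spaces $K^p_\vt$ in the case of $H^p$, $1\le p<\infty$ (see \cite{cimaross}), and the spaces $\vt^*(\A)$ in the case of $\A$ (Aleksandrov \cite{aleksinv}).

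Aleksandrov's density theorem \cite{aleksinv} asserts that $\vt^*(\A)$ is dense in $K^p_\vt$ for $p<\infty$. Aleman and Malman \cite{am} extended it to de Branges--Rovnyak spaces. Limani and Malman determined when smooth functions are dense \cite{lmsmooth}, and showed in \cite{lm} that the density of a backward shift invariant class $X\subset H^\infty$ does not depend on $p$. The general density theorems in these works are proved by duality and do not supply a method of approximation. We ask whether the approximation can be carried out by linear operators, as Fej\'er's method does in $H^1$ and $\A$, and ultimately by expansion in a basis.

For $1<p<\infty$ there is no difficulty. By Frostman's theorem, $B=(\vt-c)/(1-\conj c\vt)$ is a Blaschke product for a dense set of $c\in\D$. One has $K^p_\vt=(1-\conj c\vt)K^p_B$, and the Malmquist--Takenaka system is a basis of $K^p_B$ because the Riesz projection is bounded (see \cite{cp}). This argument fails for the $L^1$ norm and the uniform norm, and the classical summation methods do not in general preserve $K^p_\vt$. Even for the full spaces $H^1$ and $\A$, the existence of a basis was a long-standing problem. It was settled by Billard \cite{billard} and by Bochkarev \cite{boch}, the latter answering a question of Banach. Bochkarev \cite{bochpol} later found bases with uniformly bounded constants for $\vt=z^n$. For one-component $\vt$, Bessonov \cite{bessonov} identified $K^1_\vt\cap H^1_0$ with an atomic Hardy space. For general $\vt$, we know of no earlier proof that $K^1_\vt$ or $\vt^*(\A)$ has even the approximation property.

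\subsection{Main results.}

Put $\rho(z)=1-|\vt(z)|^2$. For $f\in K^1_\vt$ and $z\in\D$, define
\begin{equation}\label{ab}
a_f(z)=\frac{f(z)-\vt(z)\conj{\widetilde f(z)}}{\rho(z)},\qquad
b_f(z)=\frac{\conj{\widetilde f(z)}-\conj{\vt(z)}f(z)}{\rho(z)}.
\end{equation}
These numbers depend linearly on $f$ and solve the system
\begin{equation}\label{system}
a_f(z)+b_f(z)\vt(z)=f(z),\qquad a_f(z)\conj{\vt(z)}+b_f(z)=\conj{\widetilde f(z)}.
\end{equation}
For $0\le r<1$ we set
\[
T_rf(\z)=\int_\T P_{r\xi}(\z)\big(a_f(r\xi)+b_f(r\xi)\vt(\z)\big)\,dm(\xi),\qquad\z\in\T.
\]
If $\vt$ is formally replaced by $0$, this becomes the Abel mean $f(r^2\z)$.

\begin{thm}\label{abel}
The operator $T_r$ maps $K^1_\vt$ into $K^\infty_\vt$, is self-adjoint on $K^2_\vt$, and is a contraction on $K^p_\vt$ for every $1\le p\le\infty$. If $p<\infty$ and $f\in K^p_\vt$, then $\|T_rf-f\|_p\to0$ as $r\to1$.
\end{thm}

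The functions $T_rf$ are usually discontinuous. They can be corrected without any loss in the norm, which gives the following form of Aleksandrov's theorem.

\begin{thm}\label{fejer}
There are bounded finite rank operators $S_n:K^1_\vt\to\vt^*(\A)$ with the following properties.
\begin{enumerate}[(i)]
\item $\|S_nf\|_p\le\|f\|_p$ for all $1\le p\le\infty$ and $f\in K^p_\vt$.
\item $S_n\to I$ strongly on $K^p_\vt$ for $1\le p<\infty$, and $S_n^*\to I$ strongly on $K^2_\vt$.
\item $S_nf\to f$ uniformly for every $f\in\vt^*(\A)$.
\end{enumerate}
In particular, $K^1_\vt$ and $\vt^*(\A)$ have the metric approximation property.
\end{thm}

Our principal result is the next theorem. It is not a formal consequence of Theorem \ref{fejer}, since a separable space with the bounded approximation property may have no basis \cite{szarek}.

\begin{thm}\label{basis}
For every inner function $\vt$, the spaces $K^1_\vt$ and $\vt^*(\A)$ have Schauder bases. Hence every nonzero closed backward shift invariant subspace of $H^1$ or of $\A$ has a Schauder basis.
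\end{thm}

The proof produces different bases for the two spaces. We do not know whether one system, perhaps an orthonormal one, can serve for both. The regularity of the basis functions is limited only by density.

\begin{cor}\label{regular}
Let $X\subset\A$ be a backward shift invariant linear manifold. The following are equivalent.
\begin{enumerate}[(i)]
\item $\vt^*(X)$ is dense in $K^2_\vt$.
\item $\vt^*(\A)$ has a basis consisting of functions in $X$.
\item $K^1_\vt$ has a basis consisting of functions in $X$.
\item The operators in Theorem \ref{fejer} can be chosen with values in $X$.
\end{enumerate}
\end{cor}

By \cite[Corollary 1.5]{lm}, the bases can therefore always be chosen to consist of functions with uniformly convergent Taylor series. By \cite{lmsmooth}, they can be chosen in $C^\infty(\T)$ exactly when the singular measure of $\vt$ is concentrated on a countable union of Beurling--Carleson sets.

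Section 2 contains the facts we need about Clark measures, estimates for Poisson averages with respect to an arbitrary measure, and two criteria for the existence of a basis. The main results are proved in Section 3, in the order stated. The common idea is that $T_r$ acts as a positive averaging operator with respect to each Clark measure. Proposition \ref{estimates} is the analytic core of Theorem \ref{basis} and is not needed for the first two theorems.

\section{Preliminary results.}

\subsection{Clark measures.}

For $\alpha\in\T$, the Clark measure $\sigma_\alpha$ is the positive measure on $\T$ with
\[
\int P_z\,d\sigma_\alpha=D_\alpha(z):=\frac{\rho(z)}{|\alpha-\vt(z)|^2},\qquad z\in\D.
\]
These measures depend weak-star continuously on $\alpha$ and have uniformly bounded masses. The nontangential limit of $\vt$ equals $\alpha$ at $\sigma_\alpha$-almost every point. Aleksandrov's disintegration theorem \cite{aleksmult} states that
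\begin{equation}\label{disint}
\int h\,dm=\int\Big(\int h\,d\sigma_\alpha\Big)dm(\alpha)
\end{equation}
for Borel functions $h\in L^1$. All of this can be found in \cite[Chapter 9]{cmr}. In particular, the Fourier coefficients of $\alpha\mapsto\int h\,d\sigma_\alpha$ are the numbers $\int h\conj\vt{}^{\,k}dm$. The first identity below is a version of Clark's theorem \cite{clark}.

\begin{lemma}\label{clarklemma}
Let $f\in K^1_\vt$ and $h\in K^\infty_\vt$. For almost every $\alpha$ and all $z\in\D$,
\[
\langle f,h\rangle=\int f\conj h\,d\sigma_\alpha,\qquad
\frac1{D_\alpha(z)}\int fP_z\,d\sigma_\alpha=a_f(z)+\alpha b_f(z).
\]
\end{lemma}

\begin{proof}
Both $f\conj h\vt$ and $\conj fh\vt$ belong to $H^1_0$. Hence $\int f\conj h\vt^k\,dm=0$ for $k\ne0$, which gives the first identity. Next fix $z$ and put $u=f-a_f(z)-b_f(z)\vt$. By \eqref{system}, $u$ and $\vt\conj u$ are $H^1$ functions which vanish at $z$. Thus $\int uP_z\vt^k\,dm=0$ for all integers $k$, and so $\int uP_z\,d\sigma_\alpha=0$ for almost every $\alpha$. Apply this to a countable dense set of points $z$ and use continuity.
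\end{proof}

Let $\Ca_\vt$ be the Banach space of pairs $(a,b)$ of continuous functions on $\T$ such that $a+\vt b\in K^\infty_\vt$, with norm $\max_\T(|a|+|b|)$. Suppose that the functions in one of the identities of Lemma \ref{clarklemma} are represented by such pairs, and that we read $a+\vt b$ as $a+\alpha b$ when integrating against $\sigma_\alpha$. Then the identity holds for \emph{every} $\alpha$, by continuity.

\subsection{Poisson averages with respect to a measure.}

In this subsection $\sigma$ is an arbitrary nonzero finite positive measure on $\T$, and all implied constants are absolute. We write $\langle\cdot,\cdot\rangle_\sigma$ for the inner product of $L^2(\sigma)$ and $dA$ for area measure. For $z\in\D$ put $D(z)=\int P_z\,d\sigma$ and
\[
\Phi(z)=\int\frac{d\sigma(\z)}{|\z-z|^2},\qquad
\Gamma(z)=\int\frac{d\sigma(\z)}{|\z-z|^3},\qquad
\gamma(z)=\frac{\Gamma(z)}{\Phi(z)}\le\frac1{1-|z|}.
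\]
The function $\pi_z(\z)=P_z(\z)/D(z)=|\z-z|^{-2}/\Phi(z)$ is a probability density with respect to $\sigma$. Define
\[
E_zh=\int h\pi_z\,d\sigma,\qquad
T^\sigma_rh(\z)=\int P_{r\xi}(\z)\,E_{r\xi}h\,dm(\xi),\qquad
\varphi_z=\frac{\partial\pi_z}{\partial\conj z}.
\]
With $\kappa_z(\z)=1/(\conj\z-\conj z)$ we have $\varphi_z=\pi_z(\kappa_z-E_z\kappa_z)$. Therefore $\int\varphi_z\,d\sigma=0$, $\int|\varphi_z|\,d\sigma\le2\gamma(z)$, and
\begin{equation}\label{size}
|\varphi_z(\z)|+|\z-z|\,|\varphi_z'(\z)|\lesssim\frac1{\Phi(z)|\z-z|^2}\Big(\frac1{|\z-z|}+\gamma(z)\Big),
\end{equation}
where the prime denotes differentiation along $\T$.

\begin{lemma}\label{markov}
The operator $T^\sigma_r$ is self-adjoint on $L^2(\sigma)$ and contractive on every $L^p(\sigma)$. For $p<\infty$ it tends strongly to the identity as $r\to1$. Moreover, for $g,h\in L^2(\sigma)$,
\begin{multline*}
\langle(T_r^\sigma-T_0^\sigma)g,h\rangle_\sigma\\
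=\frac2\pi\int_{|z|<r}\Big(\langle g,\varphi_z\rangle_\sigma\langle\varphi_z,h\rangle_\sigma
+\langle g,\conj{\varphi_z}\rangle_\sigma\langle\conj{\varphi_z},h\rangle_\sigma\Big)D(z)\log\frac r{|z|}\,dA(z).
\end{multline*}
\end{lemma}

\begin{proof}
The kernel $\int P_{r\xi}(\z)P_{r\xi}(\eta)D(r\xi)^{-1}dm(\xi)$ of $T_r^\sigma$ is positive and symmetric, and $T^\sigma_r1=1$. This proves the first assertion. For continuous $h$, adding and subtracting $h(\xi)$ gives
\[
\|T^\sigma_rh-h\|_{L^1(\sigma)}\le2\iint P_{r\xi}(\z)|h(\z)-h(\xi)|\,dm(\xi)\,d\sigma(\z)\to0,
\]
and the strong convergence follows. Finally, put $p(z)=E_zg$ and $q(z)=\conj{E_zh}$. Then $\langle T^\sigma_rg,h\rangle_\sigma$ is the mean of $Dpq$ over $|z|=r$. Since $D$, $Dp$ and $Dq$ are harmonic,
\[
\Delta(Dpq)=4D\,(\partial p\,\conj\partial q+\conj\partial p\,\partial q).
\]
Green's formula now gives the identity.
\end{proof}

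The following estimates require no doubling property of $\sigma$. They are formulated in terms of the measure
\[
d\nu(z)=(1-|z|)^2\,\Gamma(z)\,dA(z),\qquad z\in\D.
\]

\begin{prop}\label{estimates}
Let $1/2\le r<1$, $|w|=r$ and $\z\in\T$.
\begin{enumerate}[(i)]
\item If $g$ is Lipschitz, then $\int\big|\int g\varphi_z\,d\sigma\big|\,d\nu(z)\lesssim\sigma(\T)\big(\|g\|_\infty+\operatorname{Lip}g\big)$.
\item If $g=\varphi_w$ or $g=\conj{\varphi_w}$, then $\int\big|\int g\varphi_z\,d\sigma\big|\,d\nu(z)\lesssim\gamma(w)$.
\item $\int\big|T^\sigma_r\varphi_z(\z)-1_{\{|z|<r\}}\varphi_z(\z)\big|\,d\nu(z)\lesssim1$.
\item $\int_{r\le|z|\le(1+r)/2}|\varphi_z(\z)|\,d\nu(z)\lesssim1$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $(1-|z|)\gamma(z)\le1$, estimate \eqref{size} gives
\begin{equation}\label{crude}
|\varphi_z(\z)|\,d\nu(z)\lesssim\frac{dA(z)}{|\z-z|^2},\qquad
|\varphi'_z(\z)|\,d\nu(z)\lesssim\frac{dA(z)}{|\z-z|^3}.
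\end{equation}
The first inequality proves (iv). The second shows that, for $\xi\in\T$,
\begin{equation}\label{horm}
\int_{|z-\xi|>2t}|\varphi_z(\z)-\varphi_z(\xi)|\,d\nu(z)\lesssim1\qquad\text{if }|\z-\xi|\le t.
\end{equation}
We divide the rest of the proof into four steps.

\emph{Step 1: two integrals.} For $\xi\in\T$ and $t>0$, let $\D(\xi,t)=\{z\in\D:|z-\xi|\le t\}$ and
\[
\Phi_t(\xi)=\int\frac{d\sigma(\eta)}{(t+|\eta-\xi|)^2},\qquad
\Gamma_t(\xi)=\int\frac{d\sigma(\eta)}{(t+|\eta-\xi|)^3}.
\]
We omit the argument when it is $\xi$. These quantities change by bounded factors if $t$ is doubled or if $\xi$ is moved by $O(t)$. We have $\partial_t\Phi_t=-2\Gamma_t$, and $\Phi(z)\ge\Phi_t$ on $\D(\xi,t)$. Considering separately $|\eta-\xi|\le2t$ and $|\eta-\xi|>2t$, we find
\[
\int_{\D(\xi,t)}\frac{(1-|z|)^2}{|\eta-z|^3}\,dA(z)\lesssim\frac{t^4}{(t+|\eta-\xi|)^3},
\]
so that $\nu(\D(\xi,t))\lesssim t^4\Gamma_t$. Summation over dyadic annuli now yields, for $p=3/2$ and $p=2$,
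\begin{equation}\label{key}
\int_{\D(\xi,t)}\frac{d\nu(z)}{\Phi(z)^p|z-\xi|^3}\lesssim\int_0^t\frac{\Gamma_s}{\Phi_s^p}\,ds\lesssim\Phi_t^{1-p}.
\end{equation}

Next we claim that
\begin{equation}\label{annulus}
\int_{t<|z-\xi|\le2t}|\varphi_z(\xi)|\,d\nu(z)\lesssim\frac{t\,\Gamma_t}{\Phi_t}.
\end{equation}
On this annulus, $|\varphi_z(\xi)|\lesssim t^{-3}\Phi(z)^{-1}+t^{-2}\Gamma(z)\Phi(z)^{-2}$. The first term is handled by the bound for $\nu(\D(\xi,2t))$. For the second, by the definition of $\Gamma(z)$, it suffices to show that
\[
\int_{\D(\xi,2t)}\frac{d\nu(z)}{\Phi(z)^2|\eta-z|^3}\lesssim\frac{t^3}{(t+|\eta-\xi|)^3\,\Phi_t},\qquad\eta\in\T.
\]
If $|\eta-\xi|\le4t$, this is \eqref{key} at the point $\eta$. Otherwise it follows from $\Phi^{-2}d\nu\le(1-|z|)\Phi^{-1}dA$. This proves \eqref{annulus}. Summing over annuli once more, we obtain for $\delta>0$
\begin{equation}\label{tail}
\int_{|z-\xi|>\delta}|\varphi_z(\xi)|\,\Phi_{|z-\xi|}\,d\nu(z)\lesssim\int_\delta^\infty\Gamma_s\,ds=\tfrac12\Phi_\delta.
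\end{equation}

\emph{Step 2: bump functions.} Suppose that $g$ vanishes outside $I=\{\z\in\T:|\z-\xi|\le t\}$, with $|g|\le1$ and $\operatorname{Lip}g\le1/t$. We claim that
\begin{equation}\label{bump}
\int\Big|\int g\varphi_z\,d\sigma-1_{\{|z-\xi|>2t\}}\varphi_z(\xi)\int g\,d\sigma\Big|\,d\nu(z)\lesssim\sigma(I).
\end{equation}
The region $|z-\xi|>2t$ is covered by \eqref{horm}. For $z\in\D(\xi,2t)$ we write
\[
\int g\varphi_z\,d\sigma=\frac12\iint\big(g(\z)-g(\eta)\big)\big(\kappa_z(\z)-\kappa_z(\eta)\big)\pi_z(\z)\pi_z(\eta)\,d\sigma(\z)\,d\sigma(\eta).
\]
The integrand is symmetric, and vanishes unless one of the two points is in $I$. Hence
\[
\Big|\int g\varphi_z\,d\sigma\Big|\le\int_I\frac{J(\z,z)\,d\sigma(\z)}{\Phi(z)^2|\z-z|^3},
\]
where
\[
J(\z,z)=\int\min\Big(2,\frac{|\z-\eta|}t\Big)\frac{|\z-\eta|}{|\eta-z|^3}\,d\sigma(\eta).
\]
Note that $|\z-z|\le3t$. If $|\eta-z|\le|\z-z|$, the integrand in $J$ is $\lesssim|\z-z|^2t^{-1}|\eta-z|^{-3}$. Otherwise it is $\lesssim|\eta-z|^{-1}(t+|\eta-\z|)^{-1}$. By the Cauchy--Schwarz inequality,
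\[
J(\z,z)\lesssim t^{-1}|\z-z|^2\,\Gamma(z)+\Phi(z)^{1/2}\Phi_t(\z)^{1/2}.
\]
Consequently, for every $\z\in I$,
\[
\int_{\D(\z,3t)}\frac{J(\z,z)\,d\nu(z)}{\Phi(z)^2|\z-z|^3}
\lesssim\int_{\D(\z,3t)}\frac{dA(z)}{t|\z-z|}+\Phi_t(\z)^{1/2}\int_{\D(\z,3t)}\frac{d\nu(z)}{\Phi(z)^{3/2}|\z-z|^3}.
\]
By \eqref{key} the right side is bounded, and \eqref{bump} follows. The case $t=2$ gives (i).

\emph{Step 3: functions with tails.} Write $w=r\xi$ and $\delta=1-r$. Then $|\z-w|$ is comparable to $\delta+|\z-\xi|$ on $\T$, so $\Phi(w)$ and $\Gamma(w)$ are comparable to $\Phi_\delta$ and $\Gamma_\delta$. Suppose that
\[
|g(\z)|+|\z-w|\,|g'(\z)|\le M|\z-w|^{-2}+M'|\z-w|^{-3}.
\]
We claim that
\begin{equation}\label{molecule}
\int\Big|\int g\varphi_z\,d\sigma-1_{\{|z-\xi|>2\delta\}}\varphi_z(\xi)\int g\,d\sigma\Big|\,d\nu(z)\lesssim M\Phi(w)+M'\Gamma(w).
\end{equation}
Let $t_k=2^k\delta$, and choose a finite partition of unity $(\chi_k)_{k\ge0}$ on $\T$ with $\operatorname{Lip}\chi_k\lesssim1/t_k$. We take $\chi_k$ supported where $|\z-\xi|\le t_k$ and, for $k\ge1$, vanishing where $|\z-\xi|\le t_k/4$. Then $g\chi_k$ is $O(Mt_k^{-2}+M't_k^{-3})$ times a function as in Step 2. The right sides of the corresponding estimates \eqref{bump} add up to $O(M\Phi_\delta+M'\Gamma_\delta)$.

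It remains to compare the subtracted terms. They both vanish when $s=|z-\xi|\le2\delta$. For $s>2\delta$ they differ by $\varphi_z(\xi)$ times
\[
\sum_{2t_k\ge s}\int g\chi_k\,d\sigma=O(M\Phi_s+M'\Gamma_s).
\]
Differentiation and the Cauchy--Schwarz inequality show that $\Gamma_s/\Phi_s$ decreases in $s$. Hence $\Gamma_s\le\Phi_s\Gamma_\delta/\Phi_\delta$, and \eqref{tail} completes the proof of \eqref{molecule}.

\emph{Step 4: conclusion.} For $g=\varphi_w$ or $\conj{\varphi_w}$ we have $\int g\,d\sigma=0$, and by \eqref{size} we may take $M\lesssim\gamma(w)/\Phi(w)$ and $M'\lesssim1/\Phi(w)$. This proves (ii).

For $g=\pi_w$ we may take $M\lesssim1/\Phi(w)$ and $M'=0$. The function $|z-\xi|^{-2}$ has bounded area integral over the symmetric difference of $\{|z-\xi|>2\delta\}$ and $\{|z|<r\}$ in $\D$. Thus \eqref{molecule} and \eqref{crude} give
\[
\int\big|E_{r\xi}\varphi_z-1_{\{|z|<r\}}\varphi_z(\xi)\big|\,d\nu(z)\lesssim1.
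\]
By \eqref{horm} with $t=|\z-\xi|$ and by \eqref{crude}, we also have
\[
\int_{|z|<r}|\varphi_z(\xi)-\varphi_z(\z)|\,d\nu(z)\lesssim\log\big(2+|\z-\xi|/\delta\big).
\]
Adding these estimates and integrating against $P_{r\xi}(\z)\,dm(\xi)$ proves (iii).
\end{proof}

\subsection{Two criteria for the existence of a basis.}

The first criterion turns a redundant expansion into a basis by adding a copy of $\ell^1$. Enlarging a space in order to obtain a basis is an idea of Pe{\l}czy\'nski \cite{pel} and of Johnson, Rosenthal and Zippin \cite{jrz}. A related criterion, for commuting approximating operators, is due to Lusky \cite{lusky}.

\begin{lemma}\label{crit1}
Let $Y$ be a Banach space containing a complemented copy of $\ell^1$. Let $(x_j)$ be a bounded sequence in $Y$ and let $x_j^*\in Y^*$. Suppose that $R_nx:=\sum_{j\le n}x_j^*(x)x_j\to x$ for every $x\in Y$, and that
\begin{gather}
\sum_j|x_j^*(x_k)|\le C,\label{h1}\\
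\sum_{j\le n}|x_j^*(x-R_nx)|+\sum_{j>n}|x_j^*(R_nx)|\le C\|x\|\label{h2}
\end{gather}
for all $k$, $n$ and $x$. Then $Y$ has a basis.
\end{lemma}

\begin{proof}
Let $e_k$ be the unit vectors of $\ell^1$. Define $\Sigma:\ell^1\to Y$ by $\Sigma e_k=x_k$, and put $Qc=(x_j^*(\Sigma c))_j$. By \eqref{h1}, $Q$ is bounded on $\ell^1$. Since $\Sigma Q=\Sigma$, it is a projection with kernel $Z=\ker\Sigma$. On $Y\oplus Z$ consider the biorthogonal system
\[
y_k=(x_k,\,e_k-Qe_k),\qquad y_j^*(x,c)=x_j^*(x)+c_j.
\]
Its $n$th partial sum operator sends $(0,c)$ to $(\Sigma c^{(n)},(I-Q)c^{(n)})$, where $c^{(n)}$ is the truncation of $c$. It sends $(x,0)$ to $(R_nx,d)$, where $d_j=1_{\{j\le n\}}x_j^*(x)-x_j^*(R_nx)$. By \eqref{h2}, these operators are uniformly bounded.

They converge to the identity on the vectors $(0,c)$. They also do so on the vectors $(x_k,0)$, for which $d=(I-Q)(Qe_k)^{(n)}\to0$. These vectors span a dense subspace, so $(y_k)$ is a basis of $Y\oplus Z$. Being complemented in $\ell^1$, the space $Z$ is finite-dimensional or isomorphic to $\ell^1$ \cite[Theorem 2.a.3]{lt}. Hence $Y\oplus Z$ is isomorphic to $Y$.
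\end{proof}

The second criterion adapts the argument by which \cite{jrz} passes from a basis of $X^*$ to a basis of $X$.

\begin{lemma}\label{crit2}
Let $W$ be a Banach space with a basis and let $X$ be a separable closed subspace of $W^*$. Suppose that $U_k:W^*\to X$ are uniformly bounded, weak-star continuous finite rank operators. If $U_k\to I$ strongly on $X$, and the preadjoints of the $U_k$ tend strongly to the identity on $W$, then $X$ has a basis.
\end{lemma}

\begin{proof}
We may assume that $X$ is infinite-dimensional. Let $Q_n$ be the adjoints of the basis projections of $W$. We claim that, for every finite-dimensional $E\subset X$, there are arbitrarily large $n$ and operators $R:W^*\to X$ with
\[
RQ_n=R,\qquad Q_nR=Q_n,\qquad R|_E=I,
\]
whose norms are bounded independently of $E$ and $n$.

For fixed $k$ we have $U_kQ_n\to U_k$ in norm. We may therefore choose $k$, and then any large $n$, so that $U=U_kQ_n$ satisfies $\|(U-I)|_E\|\le(2\dim E)^{-1}$. Let $\Pi$ be a projection onto $U(E)$ of norm at most $\dim E$, and put
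\[
U'=U+(I-U)(U|_E)^{-1}\Pi U.
\]
Then $U'$ has values in $X$, $U'|_E=I$, $U'Q_n=U'$ and $\|U'\|\le2\|U\|$. For this $n$ we have $Q_nU_l\to Q_n$ in norm. So for large $l$, the restriction of $Q_nU_l$ to $F=Q_nW^*$ has an inverse of norm at most $2$. The operator $V=U_l(Q_nU_l|_F)^{-1}Q_n$ has values in $X$ and satisfies $Q_nV=Q_n$ and $VQ_n=V$. Now $R=V+(I-V)U'$ proves the claim.

Each such $R$ is a projection with the same kernel as $Q_n$. Apply the claim inductively to obtain $n_1<n_2<\cdots$ and projections $R_k$ whose ranges increase and have dense union in $X$. Their kernels decrease, so the $R_k$ define a finite-dimensional decomposition of $X$. The operator $R_k$ maps $(Q_{n_k}-Q_{n_{k-1}})W^*$ onto the block $(R_k-R_{k-1})X$, with inverse $Q_{n_k}$. The blocks thus have bases with uniformly bounded constants, and these bases together form a basis of $X$.
\end{proof}

\section{Proofs of main results.}

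We write $T_rf=T_r'f+\vt T_r''f$, where $T_r'f$ and $T_r''f$ are the continuous functions obtained by integrating $a_f(r\xi)$ and $b_f(r\xi)$ against $P_{r\xi}(\z)\,dm(\xi)$. Objects from Section 2.2 which are formed with $\sigma=\sigma_\alpha$ will carry the index $\alpha$.

\begin{proof}[Proof of Theorem \ref{abel}]
Let $h\in H^1$ and $u=a_f(z)+b_f(z)\vt$. By \eqref{system},
\[
\int P_z\,u\,h\,dm=f(z)h(z),\qquad\int P_z\,\vt\conj u\,h\,dm=\widetilde f(z)h(z).
\]
Averaging over $|z|=r$, we obtain
\begin{equation}\label{member}
\int(T_rf)\,h\,dm=f(0)h(0),\qquad\int\vt\,\conj{T_rf}\,h\,dm=\widetilde f(0)h(0)=0.
\end{equation}
Thus $T_rf\in H^\infty$ and $\vt\conj{T_rf}\in H^\infty_0$, which means that $T_rf\in K^\infty_\vt$.

By Lemma \ref{clarklemma}, for almost every $\alpha$ we have $T_rf=T_r^{\sigma_\alpha}f$ almost everywhere with respect to $\sigma_\alpha$. The remaining assertions follow from Lemma \ref{markov} and \eqref{disint}, with dominated convergence in $\alpha$ for the last one.
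\end{proof}

The next lemma replaces a function $a+\vt b$ by a continuous one. Its proof does not use Aleksandrov's theorem.

\begin{lemma}\label{lift}
Let $E\subset\Ca_\vt$ be a finite-dimensional subspace, and let $\ep>0$ and $1\le q<\infty$. There is a linear map $L:E\to\vt^*(\A)$ such that, for $u=(a,b)\in E$,
\[
|Lu-a|\le|b|+\ep\|u\|\ \text{ on }\T,\qquad\|Lu-(a+\vt b)\|_q\le\ep\|u\|.
\]
\end{lemma}

\begin{proof}
Fix $0<\eta<1/2$. We first construct a linear map $(a,b)\mapsto(a',b')$ from $E$ to $\Ca_\vt$ such that
\begin{equation}\label{step}
\begin{gathered}
|a'-a|\le|b|+\eta\|b\|_\infty,\qquad\|b'\|_\infty\le\eta\|b\|_\infty,\\
\|(a'+\vt b')-(a+\vt b)\|_q\le\eta\|b\|_\infty.
\end{gathered}
\end{equation}
Choose $N$ so that the Fej\'er mean $p$ of $b$ of degree $N$ satisfies $\|p-b\|_\infty\le\frac\eta3\|b\|_\infty$ for all $(a,b)\in E$. By Frostman's theorem there is $c$ with $|c|<\eta/3$ such that $B=(\vt-c)/(1-\conj c\vt)$ is a Blaschke product. Let $B_n$ be its finite partial products, so that $B_n\to B$ in $L^q$, and put
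\[
w_n=(1-\conj c\vt)(B-B_n)=\vt-c-B_n+\conj c\vt B_n.
\]
Then $w_n\to0$ in $L^q$. Both $w_n$ and $\vt\conj{w_n}=(1-\conj c\vt)(1-B/B_n)$ belong to $H^\infty$.

Let $\Pi_+$ be the orthogonal projection of $L^2$ onto $H^2$. The functions
\[
s_n=(I-\Pi_+)(pw_n),\qquad s_n'=\Pi_+(\conj\vt pw_n)
\]
are trigonometric polynomials of degree at most $N$. Their uniform norms are at most $(N+1)\|b\|_\infty\|w_n\|_1$. The orthogonal projection of $pw_n$ onto $K^2_\vt$ is $pw_n-s_n-\vt s_n'$. Subtracting it from $a+\vt b$ gives $a'+\vt b'$, where
\[
a'=a+(c+B_n)p+s_n,\qquad b'=b-p-\conj cB_np+s_n'.
\]
This pair belongs to $\Ca_\vt$, and it satisfies \eqref{step} when $n$ is large.

Repeat the construction on the image of $E$, and continue. We obtain pairs $(a_k,b_k)$, linear in $u$, with $\|b_k\|_\infty\le\eta^k\|b\|_\infty$. The $a_k$ converge uniformly to a continuous function $Lu$. This function is also the uniform limit of $a_k+\vt b_k$, so it lies in $\vt^*(\A)$. Summing \eqref{step} gives the required estimates with $4\eta$ in place of $\ep$.
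\end{proof}

\begin{proof}[Proof of Theorem \ref{fejer}]
Fix $r$ and $0<\ep<1/2$. Lemma \ref{clarklemma}, Jensen's inequality and \eqref{disint} give
\[
\int|a_f(z)+\alpha b_f(z)|^qD_\alpha(z)\,dm(\alpha)\le\int|f|^qP_z\,dm.
\]
For $|z|=r$, the weights $D_\alpha(z)$ and $P_z$ are bounded above and away from zero. As $q\to\infty$, the $L^q$ norm of $\alpha\mapsto a+\alpha b$ tends to $|a|+|b|$, uniformly for scalars with $|a|+|b|=1$. We can therefore fix a finite $q\ge1/\ep$ such that
\begin{equation}\label{largeq}
|T'_rf|+|T_r''f|\le(1+\ep)\|f\|_q\quad\text{on }\T,\qquad f\in K^q_\vt.
\end{equation}

The proof of \eqref{member} used only that $f$ and $\widetilde f$ are analytic in $\D$ and that $\widetilde f(0)=0$. Replacing them in \eqref{ab} by Taylor polynomials of high degree, we thus obtain a bounded finite rank operator $V:K^1_\vt\to\Ca_\vt$ with $\|Vf-(T'_rf,T''_rf)\|\le\ep\|f\|_1$. Apply Lemma \ref{lift} to the range of $V$, with $\ep/(1+\|V\|)$ in place of $\ep$. The operator $S=LV$ satisfies
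\begin{equation}\label{Sest}
\|Sf-T_rf\|_q\le2\ep\|f\|_1,\qquad|Sf-T'_rf|\le|T_r''f|+2\ep\|f\|_1\ \text{ on }\T.
\end{equation}
It follows that $\|Sf\|_p\le(1+3\ep)\|f\|_p$ for all $p$. For $p\le q$ we use the first estimate and Theorem \ref{abel}, and for $p\ge q$ we use the second estimate and \eqref{largeq}.

Let $S_n$ be the operators $(1+3\ep)^{-1}S$ corresponding to sequences $r_n\to1$ and $\ep_n\to0$. They satisfy (i). They also satisfy (ii), by \eqref{Sest} and Theorem \ref{abel}. Here we use that $T_{r_n}$ is self-adjoint and that $S_n-T_{r_n}\to0$ in the operator norm of $K^2_\vt$.

We next show that $S_nf(\z)\to f(\z)$ for every $f\in\vt^*(\A)$ and every $\z\in\T$. The reproducing kernel of $K^2_\vt$ at $z$ has squared norm $\rho(z)/(1-|z|^2)$. If this quantity is bounded along some sequence tending to $\z$, then $|h(\z)|\le C\|h\|_2$ for all $h\in\vt^*(\A)$, and the assertion follows from (ii). Otherwise
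\[
\Phi_\alpha(z)\ge\frac{\rho(z)}{4(1-|z|^2)}\to\infty\qquad\text{as }z\to\z.
\]
The masses of the $\sigma_\alpha$ are bounded, so the probability measures $\pi^\alpha_z\,d\sigma_\alpha$ concentrate at $\z$, uniformly in $\alpha$. Lemma \ref{clarklemma} then shows that $a_f(z)\to f(\z)$ and $b_f(z)\to0$. It also gives $|a_f|+|b_f|\le\|f\|_\infty$ in $\D$. Hence $T'_rf(\z)\to f(\z)$ and $T''_rf(\z)\to0$, and the assertion follows from \eqref{Sest}.

Thus $S_nf\to f$ weakly in $C(\T)$. Let $(f_j)$ be dense in $\vt^*(\A)$. By Mazur's theorem, for each $k$ some convex combination of the $S_n$ with $n\ge k$ approximates the identity uniformly to within $1/k$ on $f_1,\dots,f_k$. These combinations satisfy (i), (ii) and (iii).
\end{proof}

We turn to Theorem \ref{basis}. To reach $\vt^*(\A)$, we first construct a basis in the predual of $K^\infty_\vt$. Let $W$ be the quotient of $L^1$ by the preannihilator of $K^\infty_\vt$. Since $K^\infty_\vt$ is weak-star closed, it is the dual of $W$ under $\langle\cdot,\cdot\rangle$. (The identification is conjugate-linear, which is immaterial.) The space $K^2_\vt$ embeds contractively and densely in $W$. By Theorem \ref{abel}, the $T_r$ extend to contractions on $W$ which tend strongly to the identity.

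From now on $Y$ stands for either $K^1_\vt$ or $W$, and implied constants may depend on $\vt$.

\begin{lemma}\label{ell1}
If $\vt$ is not a finite Blaschke product, then $Y$ contains a complemented copy of $\ell^1$.
\end{lemma}

\begin{proof}
There are points $z_n\to\xi\in\T$ with $|\vt(z_n)|\le1/2$. The kernels
\[
k_n(\z)=\frac{1-\conj{\vt(z_n)}\vt(\z)}{1-\conj{z_n}\z}
\]
are comparable in modulus to $|1-\conj{z_n}\z|^{-1}$. Hence $k_n/\|k_n\|_1\to0$ almost everywhere, and the unit ball of $K^1_\vt$ is not uniformly integrable. By the Kadec--Pe{\l}czy\'nski theorem \cite[Section 5.2]{ak}, $K^1_\vt$ contains a complemented copy of $\ell^1$.

Write $u_n=(1-|z_n|^2)k_n=a_n+\vt b_n$, where $a_n=(1-|z_n|^2)/(1-\conj{z_n}\z)$ and $b_n=-\conj{\vt(z_n)}a_n$. These two functions are bounded by $2$ and tend to zero uniformly outside each neighborhood of $\xi$. Also $u_n(z_n)\ge3/4$, and $u_n\to0$ pointwise in $\D$. After passing to a subsequence, we may assume that $a_n(\xi)$ and $b_n(\xi)$ converge and that $\|u_n-u_{n+1}\|_\infty\ge1/2$.

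The continuous functions $M_n=|a_n-a_{n+1}|+|b_n-b_{n+1}|$ now tend to zero at $\xi$ as well. Choose inductively indices $n_k$ and decreasing neighborhoods $O_k$ of $\xi$ such that $M_{n_k}\le2^{-k}$ outside $O_k$ and on $O_{k+1}$. Then $\sum_kM_{n_k}$ is bounded. The series $\sum_k(u_{n_k}-u_{n_k+1})$ is thus weakly unconditionally Cauchy in $W^*$, but not convergent. By the theorems of Bessaga and Pe{\l}czy\'nski \cite[Section 2.e]{lt}, $W^*$ contains $c_0$, and so $W$ contains a complemented copy of $\ell^1$.
\end{proof}

We need a reproducing formula of Calder\'on type in which the building blocks are the same for all Clark measures. For $z\in\D$ define
\[
\psi_z(\z)=\rho(z)^{1/2}\,\frac\partial{\partial\conj z}\,\frac{P_z(\z)\big(1-\conj{\vt(z)}\vt(\z)\big)}{\rho(z)},\qquad\widetilde\psi_z=\vt\conj{\psi_z}.
\]
For $h\in H^1$, Poisson's formula gives $\int\psi_zh\,dm=\rho(z)^{1/2}\,\conj\partial h(z)=0$ and $\int\psi_z\conj{\vt h}\,dm=0$. Hence $\psi_z$ and $\widetilde\psi_z$ belong to $K^\infty_\vt$. Both have the form $a+\vt b$ with $a$ and $b$ smooth in $(z,\z)$.

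Let $\psi^\alpha_z$ and $\widetilde\psi^\alpha_z$ be the functions obtained by replacing $\vt(\z)$ with $\alpha$. The factor $1-\conj\alpha\vt(z)$ is analytic in $z$, so
\begin{equation}\label{fiber}
\psi_z^\alpha=\frac{\rho(z)^{1/2}}{1-\conj\alpha\vt(z)}\,\varphi^\alpha_z,\qquad\widetilde\psi{}^\alpha_z=\alpha\conj{\psi^\alpha_z}.
\end{equation}
The coefficient in the first formula has modulus $D_\alpha(z)^{1/2}$.

To treat both families at once, let $\Omega$ be the union of two disjoint copies of $\D$. On the second copy, $\psi_z$ will mean $\widetilde\psi_z$. We equip each copy with the measure $d\mu=\frac2\pi\log\frac1{|z|}\,dA$. Lemmas \ref{clarklemma} and \ref{markov}, together with \eqref{fiber}, give
\begin{equation}\label{calderon}
T_rf=T_0f+\int_{\Omega}m_r(z)\langle f,\psi_z\rangle\psi_z\,d\mu(z),\qquad m_r(z)=\frac{\log^+(r/|z|)}{\log(1/|z|)}.
\end{equation}
This is obtained first for $f\in K^\infty_\vt$, by pairing both sides with $h\in K^\infty_\vt$. It extends to $f\in Y$ by density.

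Put $N_\alpha(z)=D_\alpha(z)^{1/2}\gamma_\alpha(z)$, and define a positive continuous weight by
\[
\omega(z)=\int N_\alpha(z)\,dm(\alpha)\ \text{ if }Y=K^1_\vt,\qquad
\omega(z)=\min_\alpha N_\alpha(z)\ \text{ if }Y=W.
\]
For $f\in Y$ and $U\subset\Omega$, let
\[
[f]_U=\int_U|\langle f,\psi_z\rangle|\,\omega(z)\,d\mu(z).
\]
Let $\B$ be the Banach space of those $f\in Y$ for which $\|f\|_\B=\|f\|_Y+[f]_\Omega$ is finite. Finally, set $r_k=1-2^{-k}$, $\Delta_k=\{z\in\Omega:|z|<r_k\}$ and $\Omega_k=\Delta_k\setminus\Delta_{k-1}$.

\begin{lemma}\label{frame}
The following hold uniformly for $k\ge1$ and $f\in Y$.
\begin{enumerate}[(i)]
\item The range of each $T_r$ lies in $\B$. The map $z\mapsto\psi_z$ is continuous from $\Omega$ to $\B$, and $\|\psi_z\|_\B\lesssim\omega(z)$.
\item $[f]_{\Omega_k}\lesssim\|f\|_Y$.
\item $[f-T_{r_k}f]_{\Delta_k}+[T_{r_k}f]_{\Omega\setminus\Delta_k}\lesssim\|f\|_Y$.
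\end{enumerate}
\end{lemma}

\begin{proof}
On $\Delta_1$ the quantities $\|\psi_z\|_\infty$, $\omega(z)$ and $1/\omega(z)$ are bounded, so $[f]_{\Delta_1}\lesssim\|f\|_Y$. We may therefore restrict all integrals to $|z|\ge1/2$. There, $D_\alpha^{1/2}N_\alpha\,d\mu$ is comparable to $d\nu_\alpha$.

(i) Suppose that $u=a+\vt b\in K^\infty_\vt$ with $a,b$ Lipschitz. For every $\alpha$ we may compute $\langle u,\psi_z\rangle$ in $L^2(\sigma_\alpha)$. Proposition \ref{estimates}(i) and \eqref{fiber} then bound $\|u\|_\B$ by the Lipschitz norms of $a$ and $b$. This gives the continuity of $z\mapsto\psi_z$, and hence the norm bound on $\Delta_1$. It also shows that $T_0$ has range in $\B$, and by \eqref{calderon} so does every $T_r$.

For $|w|\ge1/2$, Proposition \ref{estimates}(ii) gives
\[
\int|\langle\psi_w,\psi_z\rangle|\,N_\alpha(z)\,d\mu(z)\lesssim N_\alpha(w),\qquad\alpha\in\T.
\]
We also have $\|\psi_w^\alpha\|_{L^1(\sigma_\alpha)}\le2N_\alpha(w)$. If $Y=K^1_\vt$, integrate these two estimates in $\alpha$. If $Y=W$, note that $\|\psi_w\|_W\le\min_\alpha\|\psi^\alpha_w\|_{L^1(\sigma_\alpha)}$ by Lemma \ref{clarklemma}, and choose $\alpha$ to minimize $N_\alpha(w)$. In both cases $\|\psi_w\|_\B\lesssim\omega(w)$.

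(ii) and (iii). Since $T_r$ is self-adjoint, both left sides have the form $\int|\langle f,h_z\rangle|\,\omega\,d\mu$, with
\[
h_z=1_{\Omega_k}(z)\psi_z\qquad\text{or}\qquad h_z=T_{r_k}\psi_z-1_{\Delta_k}(z)\psi_z.
\]
Let $h_z^\alpha$ be the same expression formed with $\psi^\alpha_z$ and $T_{r_k}^{\sigma_\alpha}$. By Lemma \ref{clarklemma}, $h_z(\z)=h_z^{\vt(\z)}(\z)$ almost everywhere. Parts (iv) and (iii) of Proposition \ref{estimates}, together with \eqref{fiber}, give
\begin{equation}\label{pointwise}
\int|h^\alpha_z(\z)|\,N_\alpha(z)\,d\mu(z)\lesssim1,\qquad\z,\alpha\in\T.
\end{equation}

If $Y=K^1_\vt$, the first identity of Lemma \ref{clarklemma} implies
\[
|\langle f,h_z\rangle|\,\omega(z)\le\int N_\alpha(z)\int|f|\,|h^\alpha_z|\,d\sigma_\alpha\,dm(\alpha).
\]
Integrating in $z$ and using \eqref{pointwise} and \eqref{disint}, we obtain the bound $C\|f\|_1$.

If $Y=W$ and $U\subset\Omega\setminus\Delta_1$ is compact, then $\int_U|\langle f,h_z\rangle|\,\omega\,d\mu=\langle f,H\rangle$, where $H=\int_Uc(z)h_z\,\omega\,d\mu$ for some unimodular function $c$. We have $H\in K^\infty_\vt$. Since $\omega\le N_\alpha$ for all $\alpha$, estimate \eqref{pointwise} gives $\|H\|_\infty\lesssim1$. This yields the bound $C\|f\|_W$.
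\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
If $\vt$ is a finite Blaschke product, the spaces are finite-dimensional. Otherwise we discretize \eqref{calderon} and apply Lemma \ref{crit1} to $Y$.

By Lemma \ref{frame}(i), $u_z=\psi_z/\omega(z)$ is a bounded continuous function from $\Omega$ to $\B$. Partition each $\Omega_k$ into finitely many Borel sets $U_j$ and pick points $z_j\in U_j$. By uniform continuity, we can do this so that
\[
\sum_{U_j\subset\Omega_k}\int_{U_j}\|\psi_z\|_\infty\|u_z-u_{z_j}\|_\B\,\omega(z)\,d\mu(z)\le2^{-k}.
\]
Enumerate the sets $U_j$ in order of increasing $k$, and put
\[
v_j=u_{z_j},\qquad v_j^*(f)=\int_{U_j}\langle f,\psi_z\rangle\,\omega(z)\,d\mu(z).
\]
The remainder
\[
Gf=T_0f+\sum_j\int_{U_j}\langle f,\psi_z\rangle(u_z-v_j)\,\omega(z)\,d\mu(z)
\]
is a finite rank operator plus an absolutely convergent Bochner integral of rank one operators from $Y$ to $\B$. It is therefore nuclear, say $Gf=\sum_ig_i^*(f)g_i$ with $\|g_i\|_\B\le1$ and $\sum_i\|g_i^*\|_{Y^*}<\infty$. Let $(x_j,x_j^*)$ be the sequence in which the pairs $(v_j,v_j^*)$ and $(g_i,g_i^*)$ alternate, and let $R_n$ be its partial sum operators.

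The vectors $x_j$ are bounded in $\B$, and $\sum_j|x_j^*(f)|\lesssim\|f\|_\B$. This proves \eqref{h1}. For $f\in\B$ the series $\sum x_j^*(f)x_j$ converges absolutely. By \eqref{calderon} and dominated convergence, its sum is
\[
T_0f+\int_\Omega\langle f,\psi_z\rangle\psi_z\,d\mu=\lim_{r\to1}T_rf=f.
\]

Suppose now that the sets $U_j$ occurring in $R_n$ cover $\Delta_k$ and are contained in $\Delta_{k+1}$, where $k\ge1$. By the choice of the partition and Lemma \ref{frame}(i),(ii),
\[
\Big\|R_nf-\int_{\Delta_k}\langle f,\psi_z\rangle\psi_z\,d\mu\Big\|_\B\lesssim\|f\|_Y.
\]
On $\Omega_l$ with $l\le k$ we have $0\le1-m_{r_k}\lesssim2^{l-k}$. Using \eqref{calderon} and Lemma \ref{frame}(i),(ii) again, we conclude that
\begin{equation}\label{close}
\|R_nf-T_{r_k}f\|_\B\lesssim\|f\|_Y.
\end{equation}
In particular, the $R_n$ are uniformly bounded on $Y$. The space $\B$ contains the ranges of the $T_r$, so it is dense in $Y$. Hence $R_n\to I$ strongly.

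Finally, the left side of \eqref{h2}, with $x=f$, is at most
\[
[f-R_nf]_{\Delta_{k+1}}+[R_nf]_{\Omega\setminus\Delta_k}+C\|f\|_Y.
\]
This is $\lesssim\|f\|_Y$ by \eqref{close} and Lemma \ref{frame}(ii),(iii). Lemmas \ref{ell1} and \ref{crit1} now show that both $K^1_\vt$ and $W$ have bases.

To finish, apply Lemma \ref{crit2} to $X=\vt^*(\A)\subset W^*$ and the operators $S_n$ of Theorem \ref{fejer}. They have finite rank and are bounded in the norm of $K^2_\vt$, so they are weak-star continuous on $W^*$. Their preadjoints are contractions which agree with $S_n^*$ on the dense subspace $K^2_\vt$, and hence tend strongly to the identity on $W$. Thus $\vt^*(\A)$ has a basis.

The last assertion of the theorem follows from the description of the invariant subspaces recalled in the introduction, together with \cite{billard,boch} for the full spaces.
\end{proof}

\begin{proof}[Proof of Corollary \ref{regular}]
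Each of (ii), (iii) and (iv) implies that $\vt^*(X)$ is dense in $K^1_\vt$. By \cite[Theorem 1.1]{lm}, density in one of the spaces $K^p_\vt$ implies density in all of them, so (i) follows.

Conversely, assume (i). The uniform closure of $\vt^*(X)$ is a nontrivial closed backward shift invariant subspace of $\A$. By \cite{aleksinv}, it equals $\phi^*(\A)$ for some inner function $\phi$. Taking closures in $H^2$ gives $K^2_\phi=K^2_\vt$. Hence $\vt^*(X)$ is uniformly dense in $\vt^*(\A)$, and therefore dense in $K^1_\vt$.

A sufficiently small perturbation of a basis is again a basis \cite[Proposition 1.a.9]{lt}, so Theorem \ref{basis} gives (ii) and (iii). For (iv), approximate each $S_n$ to within $1/n$, in the norm of operators from $K^1_\vt$ to $\A$, by a finite rank operator with values in $\vt^*(X)$. Dividing this operator by $1+1/n$ gives the required sequence.
\end{proof}

\end{document}
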